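\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\pff}[1]{\noindent{\bf Proof of Theorem \ref{#1}. }}
\newcommand{\qed}{\null\hfill\rule{2mm}{2mm}\par\medskip}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\de}{\mathrm{dp}}
\newcommand{\ev}{\varepsilon_v}

\begin{document}
\title{\Large\bf Injective specializations of elliptic curves\\ with bounds independent of the coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
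\maketitle

\begin{abstract}
\noindent Let $E$ be an elliptic curve over $k(t)$, where $k$ has characteristic zero, with $n>0$ bad fibres and geometric Mordell--Weil rank $r\geq1$. For a number field $k$ we give a criterion for injectivity of specialization which needs neither $2$-torsion nor generators, and which holds at a positive integer bounded in terms of $n$ alone. For arbitrary $k$ we prove that specialization is injective at a positive integer $t_0\leq n\exp(c\log^2 2r)$, with $c$ absolute. The dependence on $n$ is optimal. We also show that injectivity fails for only $O_n((\log X)^{(r+1)/2})$ rational numbers of height at most $X$. Under Vojta's conjecture the total number of rational exceptions is bounded in terms of $n$.
\end{abstract}

\footnotetext{{\it Mathematics Subject Classification.} 11G05, 11G50, 14J27.\\
{\it Key words and phrases.} elliptic curve, specialization, canonical height, uniformity, sieve}

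\section{Introduction}\label{s1}
Let $k$ be a field of characteristic zero and let
\begin{equation}\label{eq}
E:y^2=x^3+Ax^2+Bx+C,\qquad A,B,C\in k[t],
\end{equation}
be an elliptic curve over $k(t)$. Write $S\subset\PP(\bar k)$ for its set of places of bad reduction, and put $n=|S|$. For $t_0\notin S$ there is a specialization homomorphism $\sigma_{t_0}:E(\bar k(t))\to E_{t_0}(\bar k)$, $P\mapsto P_{t_0}$. It is injective on torsion, and it is bijective if $n=0$. If $n>0$, then $E(\bar k(t))$ is finitely generated, of rank at most $2n-4$ by the Shioda--Tate formula. We therefore assume that $n\geq3$. We call $t_0$ {\it exceptional} for a subgroup $\Gamma\subset E(\bar k(t))$ if $t_0\in S$ or $\sigma_{t_0}$ is not injective on $\Gamma$.

Over a number field, N\'eron \cite{Ne} showed that the exceptional set is thin, and Silverman \cite{Si1} that it has bounded height. Masser \cite{Ma} gave quantitative results over any base, with constants depending on the family. Gusi\'c and Tadi\'c \cite[Theorems 1.1--1.4]{GT} found a test which uses only the equation: if $E(k(t))$ has a point of order two, and certain divisors of the discriminant take nonsquare values at $t_0$, then $\sigma_{t_0}$ is injective on $E(k(t))$. Stoll \cite{St} recast this test in terms of descent. Billingsley \cite{Bi} extended it to some parameters when the $2$-division curve is rational; his other method described there needs generators. These tests are instances of Hilbert's irreducibility theorem. The effective versions of that theorem in \cite{DW,PS} give a suitable $t_0$ whose size grows with the coefficients.

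We give a test for all curves \eqref{eq} over number fields, and bounds for the exceptional set in which neither the coefficients nor the field appear. Below, $c_1,c_2,\dots$ are effectively computable positive absolute constants.

For the test, let $k=K$ be a number field with $S\subset\PP(K)$. Its absolute values extend the usual ones of $\Q$, and {\it every sum $\sum_v$ over places carries the weights} $[K_v:\Q_v]/[K:\Q]$. Using the maximum norm at finite places and the Euclidean norm at infinite ones, put
$$h(x)=\sum_v\log\|x\|_v,\qquad \lambda_v(x,y)=-\log\frac{|x_0y_1-x_1y_0|_v}{\|x\|_v\|y\|_v},\qquad d_v(x)=\max_{a\in S\setminus\{x\}}\lambda_v(x,a)$$
for $x=x_0/x_1$ and $y=y_0/y_1$ in $\PP$. The value of a height on a finite set means its average; in particular $h(S)=\frac1n\sum_{a\in S}h(a)$. If the $j$-invariant has a pole of order $\nu$ at $a$, put
$$\ell_v(a)=d_v(a)+\lim_{y\to a}\big(\nu^{-1}\log|j(y)|_v-\lambda_v(a,y)\big),$$
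and put $\ell_v(a)=0$ otherwise. With $z^+=\max(z,0)$, define
$$G(t_0)=\sum_v\ \max_{a\in S}\ \min\big\{\lambda_v(t_0,a),\ d_v(a)+80\,\ell_v(a)^+\big\}.$$
This is a finite sum, resembling the logarithm of a greatest common divisor. A finite place contributes only if $t_0$ is congruent there to two points of $S$, or to a pole of $j$ while $j$ has Gauss norm greater than one.

Our results are the following (the proofs are in Sections \ref{s4}--\ref{s6}).

\begin{theorem}\label{crit}
Let $E$ be as in \eqref{eq} over $K(t)$. Assume that $t_0\in\PP(K)\setminus S$ satisfies
\begin{equation}\tag{G}
\tfrac23\,G(t_0)<h(t_0)+h(S)/c_1-c_1.
\end{equation}
Then $\sigma_{t_0}$ is injective on $E(\bar K(t))$. Condition {\rm(G)} holds for all but finitely many $t_0\in K$, and it holds for some integer $1\leq t_0\leq n^{c_2n}$.
\end{theorem}

Injective specializations actually occur much earlier, and over any field of constants.

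\begin{theorem}\label{least}
Let $k$ be any field of characteristic zero, and let $\Gamma\subset E(\bar k(t))$ have rank at most $r$, where $r\geq1$. If
$$N\geq n\exp\big(c_3\log^2(2r)\big),$$
then at least half of the integers $1,\dots,N$ are not exceptional for $\Gamma$. In particular, $\sigma_{t_0}$ is injective on $E(\bar k(t))$ for some integer $1\leq t_0\leq n^{c_4\log n}$.
\end{theorem}

\begin{theorem}\label{count}
Let $\Gamma$ be as in Theorem \ref{least} and let $X,Y\geq1$. The number of fractions $a/b$ with $|a|\leq X$ and $1\leq b\leq Y$ that are exceptional for $\Gamma$ is at most
$$n\,\big(c_5\,r\log(3+XY/n)\big)^{(r+1)/2}.$$
\end{theorem}

For fixed $r$, the linear factor $n$ in both theorems is best possible (Example \ref{sharp}). One would like to remove the logarithm in Theorem \ref{count}. We can do so only conditionally.

\begin{theorem}\label{vojta}
Assume Vojta's conjecture \cite[Conjecture 3.4.3]{Vo} over $\Q$. Then, for every $k$, the number of $t_0\in\Q$ that are exceptional for $E(\bar k(t))$ is bounded in terms of $n$ alone.
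\end{theorem}

As reported in \cite{An}, a proof of Vojta's conjecture was announced in December 2026. We treat it as a hypothesis, and use it only in Theorem \ref{vojta}. We have not computed the constants $c_i$, so the test of \cite{GT} remains the practical one where it applies.

Our starting point is the description by DeMarco and Mavraki \cite{DM1} of $t\mapsto\hat h(P_t)$ through measures on the $v$-adic lines. The main step (Proposition \ref{key}) shows that the energy of these measures is comparable to the height of $S$, with absolute constants, for every $P$. The energy formalism is due to Favre and Rivera-Letelier \cite{FR}. DeMarco, Krieger and Ye \cite{DKY} obtained uniformity in another problem by comparing an energy with a height. We then count congruences between rational parameters, in the manner of Gallagher \cite{Ga} and Bombieri and Zannier \cite{BZ}. The idea of combining equidistribution with Vojta's conjectures comes from Looper \cite{Lo}.

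We write $U\ll V$ for $U\leq cV$, and $U\asymp V$ for $U\ll V\ll U$. Implied constants are absolute unless we say otherwise.

\section{Local heights near a fibre}\label{s2}
In this section and the next, $K$ is a number field over which $S$, the points of $E(\bar K(t))$ and the parameters under consideration are defined. Put $\ev=1$ if $v\mid6\infty$ and $\ev=0$ otherwise, so that $\sum_v\ev=3$. At the infinite places we now allow the norm
$$\|x\|_v^2=\xi^{-1}|x_0|_v^2+\xi|x_1|_v^2,\qquad \xi>0,$$
in all the definitions above. No implied constant depends on $\xi$. We have $\lambda_v\geq0$ and
\begin{equation}\label{prod}
\sum_v\lambda_v(x,y)=h(x)+h(y)\qquad(x\neq y).
\end{equation}
At finite places we extend $\lambda_v$ to the Berkovich line by the spherical kernel.

Let $P$ have infinite order, let $\hat h$ denote canonical heights, and let $\hat\lambda_v$ denote N\'eron local heights. We use the following result \cite[Theorem 1.1 and \S4.1]{DM1}, which rests on work of Tate and Silverman. {\it The functions $t\mapsto\hat\lambda_v(P_t)$ define a continuous semipositive adelic metric on the $\Q$-divisor $\sum_x\hat\lambda_{\mathrm{ord}_x}(P)(x)$ of degree $\hat h(P)$, and its arithmetic self-intersection is zero.}

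Write $\hat h(P)\mu_{P,v}$ for the curvature of this metric and $\hat h(P)h_P$ for its height. Thus the $\mu_{P,v}$ are probability measures, unchanged if $P$ is replaced by a multiple, and $h_P(t)=\hat h(P_t)/\hat h(P)$ for $t\notin S$. For all $x\in\PP(K)$,
\begin{equation}\label{pot}
h_P(x)=h(x)-\sum_v\int\lambda_v(x,y)\,d\mu_{P,v}(y)+\frac12\sum_v\iint\lambda_v\,d\mu_{P,v}\,d\mu_{P,v}.
\end{equation}
Indeed, the right side is the height attached to these measures in \cite{FR}, so both sides come from metrics with the same curvature and self-intersection zero. By the quasi-parallelogram law, $\hat h(P)\mu_{P,v}$ is a quadratic function of $P$ (compare \cite[\S3]{DM2}).

\begin{lemma}\label{zero}
We have $h_P(a)\leq0$ for every $a\in S$.
\end{lemma}
\pf Move $a$ to $t=0$. Take a short Weierstrass equation which is minimal there, with discriminant $\Delta$, and replace $P$ by a multiple with $P_0$ nonsingular. Write $x(P)=U/V$ with coprime $U,V\in K[t]$. Then
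$$g_v(t)=2\hat\lambda_v(P_t)+\log|V(t)|_v+\tfrac16\log|\Delta(t)|_v$$
extends continuously to $0$, and $2\hat h(P)h_P(a)=\sum_vg_v(0)$. For small $t\neq0$ we have $g_v(t)=\lim4^{-i}\log\|\Phi_t^i(U(t),V(t))\|_v$, where $\Phi_t$ is the usual pair of quartic duplication forms \cite[\S3.1]{DM1}. So $g_v-\log\max(|U|_v,|V|_v)$ is bounded above in terms of the coefficients of $\Phi_t$, and this bound passes to $t=0$. Hence
$$2\hat h(P)h_P(a)\leq h(x(P_0))+c$$
with $c$ independent of $P$. Apply this to $mP$. The left side is multiplied by $m^2$. The right side grows at most linearly in $m$, since $P_0$ lies in a form of $\mathbb G_a$ or $\mathbb G_m$. \qed

\begin{lemma}\label{local}
Fix $x\in\PP(K)$ and a place $v$. Put $d=d_v(x)$, $\ell=\ell_v(x)$ and
$$T(s)=\int(\lambda_v(x,y)-s)^+\,d\mu_{P,v}(y).$$
(i) If $j(x)\neq\infty$, then $T(d)\ll\ev$.\\
(ii) If $j(x)=\infty$, then $\ell\geq-O(\ev)$ and $T(d+20\ell^+)\leq\frac12T(d)+O(\ev)$.
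\end{lemma}
\pf The function $T$ is nonincreasing and $1$-Lipschitz, so we may shift its argument by $O(\ev)$. By an isometry, choose a coordinate $w$ with $w(x)=0$ and $\lambda_v(x,\cdot)=\log^+|1/w|+O(\ev)$, the error tending to zero at $x$. The disc $|w|<e^{-d}$ meets $S$ at most in $x$. To {\it shrink} it means to multiply its radius by $\exp(-O(\ev))$. Substitute $w=z^{12}$. Then the reduction at $z=0$ is good in case (i). It is multiplicative in case (ii), where we replace $P$ by a multiple with nonsingular reduction.

Let $M_s$ be the mean over $|w|=e^{-s}$; at a finite place this is the value at the corresponding Berkovich point. After changing $T$ by $O(\ev)$, Jensen's formula gives $T(s)=M_s(g)-g(0)$, where $g$ is a continuous potential of $\mu_{P,v}$.

Suppose that $E$ is uniformized as $\mathbb G_m/q(z)^{\Z}$ and that $P$ lifts to an analytic function $u(z)$. Put $\psi=-\log|q|$ and $f=\log|u|+\alpha\psi$, with $\alpha$ real. By \cite[VI.3.4, VI.4.2]{Si2},
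$$2\hat\lambda_v(P_z)=\frac{(\log|u|)^2}{\psi}+\log|u|+\frac\psi6-2\log\Big|(1-u)\prod_{i\geq1}(1-q^iu)(1-q^i/u)\Big|.$$
So $2\hat h(P)g-f^2/\psi$ is harmonic outside finitely many classical points. If $f^2/\psi$ tends to $0$ at $z=0$, this difference is continuous, hence harmonic everywhere, and
\begin{equation}\label{mean}
2\hat h(P)\,T(s)=M_s(f^2/\psi).
\end{equation}

{\it Infinite places.} Here $q$ and $u$ exist and are holomorphic on the disc. We have $|q|<1$ and $u\neq0$, and $q$ vanishes only at $z=0$ in case (ii). Put $s_0=d+12\log2$.

In case (i) choose $\alpha$ with $f(0)=0$. By Harnack's inequality, $\psi$ is within a factor $3$ of $\psi(0)$ for $s\geq s_0$. Since $f$ is harmonic and vanishes at $0$, the quotient $M_s(f^2)/|z|^2$ is nondecreasing in $|z|$. Thus $T(s_0+12\log5)\leq\frac9{25}T(s_0)$, and the Lipschitz property gives $T(s_0)\ll1$.

In case (ii) take $\alpha=0$, and let $\nu$ be the order of the pole of $j$ at $x$. The function $\psi+\nu(\log|w|+d)$ is harmonic, nonnegative by the maximum principle, and equal to $\nu\ell$ at $0$. So $\ell\geq0$, and $\psi$ is within a factor $3$ of $\nu(s-d+\ell)$ on $|w|=e^{-s}$ for $s\geq s_0$. As $M_s(f^2)$ is nonincreasing in $s$,
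\begin{equation}\label{decay}
T(s)\leq9\,\frac{s_0-d+\ell}{s-d+\ell}\,T(s_0)\qquad(s>s_0).
\end{equation}
This gives (ii).

{\it Finite places.} An analytic function on the disc whose zeros have multiplicities divisible by $m\in\{2,3\}$ is an $m$th power after shrinking. This follows from Weierstrass preparation and the binomial series. Take an equation $y^2=x^3+a_4x+a_6$ which is minimal on the disc, so that $a_4$ and $a_6$ have no common zero. After shrinking, $a_6^2/4+a_4^3/27$ has a square root $\delta$. The functions $-a_6/2\pm\delta$ have no common zero and their product is $-a_4^3/27$, so they become cubes. By Cardano's formula the cubic has analytic roots $e_1,e_2,e_3$.

Their differences vanish at most at $0$, and at most one does. Number the roots so that $|e_1-e_2|$ is smallest at $0$, and put $l=(e_2-e_1)/(e_3-e_1)$. Then $|1-l|=1$ on the disc. In case (i) $|l|$ is constant, and in case (ii) $l(0)=0$. Recall that $j=256(l^2-l+1)^3/(l^2(1-l)^2)$. After shrinking, either $|l|\geq|16|$ and $|j|\leq1$ throughout, or $|l|<|16|$ and $|j|>1$ throughout.

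Suppose that $|j|\leq1$. Then we are in case (i), and we may scale so that $|\Delta|=1$, whence $|48a_4|\leq1$ and $|864a_6|\leq1$. Make a constant change of variables which gives the fibre at $0$ an integral equation with unit discriminant. The new coefficients are bounded by $\exp(O(\ev))$ on the disc. By the Schwarz lemma, after shrinking they are congruent to their values at $0$. Now $2\hat\lambda_v(P_z)=\log^+|x(P_z)|$, so $\mu_{P,v}$ can charge only those Berkovich points of the disc at which $x(P)$ has nonconstant reduction. There are none, since a rational curve has no nonconstant map to an elliptic curve. This proves (i) here.

Suppose that $|j|>1$. Then $E$ is a quadratic twist of a Tate curve by a function without zeros, which is a square after shrinking. Let $|w|<e^{-s_0}$ be the resulting disc. The Berkovich disc and punctured disc are simply connected. So $P$ lifts to a nowhere vanishing $u$ on the disc in case (i), and on the punctured disc in case (ii).

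In case (i), $|u|$ and $|q|$ are constant. We may take $f=0$, and \eqref{mean} gives $T(s_0)=0$. In case (ii), on $|w|=e^{-s}$ we have $\psi=\nu(s-d+\ell)>0$, whence $\ell\geq-O(\ev)$. Also $\log|u|$ is an affine function of $s$, so we may take $f$ constant. Then $T(s)$ is a constant multiple of $1/(s-d+\ell)$ for $s>s_0$, and \eqref{decay} holds again. \qed

The proof of the lower bound for $\ell$ does not use $P$, so that bound also holds when $E$ has rank zero.

\section{The energy of a section}\label{s3}
In this section we rewrite \eqref{pot} in a Hilbert space and estimate its last term.

For finite $v$ and $s\geq0$, the {\it cells} of {\it level} $(v,s)$ are the Berkovich discs $\{y:\lambda_v(x,y)>s\}$ with classical centre $x$. For infinite $v$, the function $e^{-\lambda_v}$ is the Euclidean distance on a sphere of diameter one in $\mathbb R^3$. The cells of level $(v,s,\omega)$, where $\omega\in[0,1)^3$, are the intersections of this sphere with the cubes $e^{-s}(\omega+z+[0,1)^3)$, $z\in\Z^3$. We call $s$ the {\it depth}. Cells of one level are disjoint.

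We give the set of levels the measure $\sum_v ds$ (times $d\omega$ at infinite places), and count the cells within each level. Let $\ip{\ }{\ }$ and $\|\ \|$ be the inner product and norm for the resulting measure on cells. Before weighting, the cells at $v$ of depth greater than $s$ that contain two given points $x,y$ have measure
\begin{equation}\label{cake}
(\lambda_v(x,y)-s)^++O(\ev).
\end{equation}
This is exact for finite $v$. For infinite $v$, two points at distance $\rho$ share a cube of side $e^{-s}$ with probability $1-O(\rho e^s)$, and never if $\rho e^s>\sqrt3$.

Let $\one_x$ be the indicator function of the cells containing $x$, and let $\one_F$ be its average over a finite set $F$. Let $m_P$ assign to each cell at $v$ its $\mu_{P,v}$-mass. Then \eqref{prod}, \eqref{pot} and \eqref{cake} give
\begin{align}
\ip{\one_x}{\one_y}&=h(x)+h(y)+O(1)\qquad(x\neq y),\label{pair}\\
h_P(x)&=h(x)-\ip{\one_x}{m_P}+\tfrac12\|m_P\|^2+O(1).\label{hp}
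\end{align}

Give $\Gamma\otimes\mathbb R$ the Euclidean norm $\hat h^{1/2}$. The quadratic maps $P\mapsto\hat h(P)m_P$ and $P\mapsto\hat h(P_t)$ extend to this space and remain nonnegative. By continuity, our estimates for $m_P$ and for $h_P(t)$, $t\notin S$, hold for all unit vectors $P$. If $t\notin S$ is exceptional, the form $\hat h(P_t)$ has a unit vector in its kernel.

For $a\in S$, define a function $f_a$ supported on the cells containing $a$. At $v$ it equals $1$ up to depth $d_v(a)$, it equals $2$ from there up to depth $d_v(a)+20\ell_v(a)^+$, and it vanishes beyond. Lemma \ref{local} and \eqref{cake} show, place by place, that
\begin{equation}\label{fa}
\ip{\one_a}{m_P}\leq\ip{f_a}{m_P}+O(1).
\end{equation}

For a prime power $q=p^i$, the {\it layer} of $q$ consists of the cells at places $v\mid p$ with depth in $[(i-1)\log p,i\log p)$. Its levels have total measure $\Lambda(q)=\log p$. On each of them, two rational points share a cell exactly when they agree in $\PP(\Z/q)$. We call the cells in the layers $q\leq n$ {\it shallow} and all others {\it deep}. The subscripts $\sh$ and $\de$ restrict integrals accordingly. The shallow levels have measure $\Psi=\sum_{q\leq n}\Lambda(q)\ll n$.

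Fix a function $\gamma\geq0$, supported on shallow cells, whose sum on each level is at most one. Put
$$h_\gamma(x)=h(x)-\ip{\one_x}{\gamma}+\tfrac12\|\gamma\|^2,\qquad H=\max(1,h_\gamma(S)).$$
Then \eqref{hp} becomes
\begin{equation}\label{hg}
h_P(x)=h_\gamma(x)-\ip{\one_x-\gamma}{m_P-\gamma}+\tfrac12\|m_P-\gamma\|^2+O(1).
\end{equation}
For a finite set $F$ with $|F|\geq n$, put $I(F)=|F|^{-2}\sum_{x\neq y\in F}\ip{\one_x}{\one_y}_\de$. We have $h(F)\geq0$ by \eqref{prod}. Summing \eqref{pair} therefore gives $I(F)+\|\one_F\|_\sh^2-\Psi/|F|\leq2h(F)+O(1)$, and so
\begin{equation}\label{IF}
I(F)+\|\one_F-\gamma\|_\sh^2\leq2h_\gamma(F)+O(1).
\end{equation}

\begin{proposition}\label{key}
We have $\sum_{a\in S}\|f_a\|^2\ll n^2H$, and for every $P$ of infinite order
$$\|m_P-\gamma\|^2+1\asymp H.$$
\end{proposition}
\pf By \eqref{IF}, both $I(S)$ and $\|\one_S-\gamma\|^2_\sh$ are $\ll H$, and $h_\gamma(S)=H+O(1)$. Put $d(a)=\sum_vd_v(a)$. By \eqref{cake},
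$$d(a)\leq\Psi+\sum_{b\in S\setminus\{a\}}\ip{\one_a}{\one_b}_\de+O(1),$$
so $\sum_ad(a)\ll n^2H$.

At a pole $a$ of $j$, the product formula gives $\sum_v\ell_v(a)=d(a)-2h(a)$. By Lemma \ref{local}(ii), the sum $\sum_v\ell_v(a)^+$ differs from this by $O(1)$. By \eqref{prod}, at most one $a$ has $h(a)<0$, and then $-2h(a)\leq h(b)+h(b')\leq d(b)$ for two other points $b,b'\in S$. Since $\|f_a\|^2=d(a)+80\sum_v\ell_v(a)^+$, the first claim follows.

Let $f$ be the average of the $f_a$. As $f_a\leq2\cdot\one_a$,
$$\|f\|_\de^2\leq4I(S)+n^{-2}\sum_a\|f_a\|^2\ll H.$$
A shallow cell on which $f_a\neq\one_a$ contains no other point of $S$. So on each shallow level, $f-\one_S$ is supported on at most $n$ cells and is at most $1/n$ in absolute value. Thus $\|f-\one_S\|_\sh^2$ and $|\ip{f-\one_S}{\gamma}|$ are at most $\Psi/n\ll1$. In particular $\|f-\gamma\|^2\ll H$.

Now average \eqref{hg} over $S$, and use Lemma \ref{zero} and \eqref{fa}:
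$$H+\tfrac12\|m_P-\gamma\|^2\leq\ip{f-\gamma}{m_P-\gamma}+O(1)\ll\sqrt H\,\|m_P-\gamma\|+1.$$
This implies both inequalities of the second claim. \qed

For $t\notin S$, let $g_t$ be the restriction of $\one_t$ to the cells that are shallow or meet $S$. Let $g_F$ be its average over $F$.

\begin{lemma}\label{trunc}
For $t\notin S$,
\begin{equation}\label{main}
h_P(t)=h_\gamma(t)-\ip{g_t-\gamma}{m_P-\gamma}+\tfrac12\|m_P-\gamma\|^2+O(1).
\end{equation}
If $F\cap S=\emptyset$ and $|F|\geq n$, then
\begin{equation}\label{diag}
|F|^{-2}\sum_{t\in F}\|g_t\|^2\ll\frac n{|F|}\big(H+h_\gamma(F)^+\big).
\end{equation}
\end{lemma}
\pf Apart from a set of measure $O(\ev)$, the cells at $v$ that contain $t$ and miss $S$ have depth greater than $d_v(t)$. So Lemma \ref{local}(i) gives $\ip{\one_t-g_t}{m_P}=O(1)$, and \eqref{main} follows from \eqref{hg}.

The average of $\|g_t\|^2$ is at most $\Psi+n\ip{\one_F}{\one_S}_\de$. By \eqref{pair},
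$$\ip{\one_F}{\one_S}_\de=h_\gamma(F)+h_\gamma(S)-\ip{\one_F-\gamma}{\one_S-\gamma}_\sh+O(1).$$
Now apply the Cauchy--Schwarz inequality and \eqref{IF}. \qed

\section{A criterion without $2$-torsion}\label{s4}
In this section we take $\xi=1$ and $\gamma=0$, so that $H=\max(1,h(S))$. Put $\rho_v(a)=d_v(a)+80\ell_v(a)^+$. Let $\mathcal C$ be the set of cells that contain some $a\in S$ and have depth at most $\rho_v(a)$. By Proposition \ref{key} and \eqref{cake},
\begin{equation}\label{core}
\mathrm{meas}(\mathcal C)\ll n^2H,\qquad G(t)\leq\int_{\mathcal C}\one_t+O(1).
\end{equation}

\pff{crit} Fix $v$, let $a\in S$ be nearest to $t_0$ at $v$, and put $d=\lambda_v(t_0,a)$. By Lemma \ref{local}(i), the contribution of $v$ to $\ip{\one_{t_0}}{m_P}$ is
$$\int\min\{\lambda_v(t_0,y),d\}\,d\mu_{P,v}(y)+O(\ev).$$
If $d\leq\rho_v(a)$, this is, up to $O(\ev)$, the integral of $m_P$ over a set of cells of measure $d$. Otherwise we use $\min\{\lambda_v(t_0,y),d\}\leq\lambda_v(a,y)+O(\ev)$ and the local form of \eqref{fa}. They bound the contribution, up to $O(\ev)$, by the integral of $m_P$ against the part of $f_a$ at $v$, whose squared norm is $\rho_v(a)$. Summing over $v$ and applying the Cauchy--Schwarz inequality, we get
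$$\ip{\one_{t_0}}{m_P}\leq\sqrt{G(t_0)}\,\|m_P\|+O(1)\leq\tfrac23G(t_0)+\tfrac38\|m_P\|^2+O(1).$$
By \eqref{hp} and Proposition \ref{key}, for a suitable $c_1$,
$$h_P(t_0)\geq h(t_0)-\tfrac23G(t_0)+h(S)/c_1-c_1.$$
So under (G) no point of infinite order specializes to $O$, and $\sigma_{t_0}$ is injective. Since $G$ is bounded, (G) fails only on a set of bounded height.

Finally, let $N\geq Q\geq2n$ and $F=\{1,\dots,N\}\setminus S$. We estimate $\int_{\mathcal C}\one_F$. A level of a layer $q\leq Q$ has at most $n$ cells in $\mathcal C$, and $\one_F\ll1/q$ on each. These layers contribute $O(n\log Q)$. The archimedean cells of depth at most $\log NQ$ contribute at most $\log NQ$. On all other cells $\one_F\ll1/Q$; at infinite places this holds because $e^{-\lambda_v(t,t')}\geq|t-t'|/2N^2$ on $F$.

By \eqref{core}, the average of $G$ on $F$ is therefore at most $\log N+O(n\log Q+n^2H/Q)$. On the other hand $h(F)\geq\log N-O(1)$. Take for $Q$ a large multiple of $n^2$, and then for $\log N$ a large multiple of $n\log n$. Then (G) holds on average over $F$, hence at some point of $F$. \qed

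\section{The number of exceptional parameters}\label{s5}
In this section we prove Theorems \ref{count} and \ref{vojta}. We first reduce these theorems, and Theorem \ref{least}, to number fields.

\begin{lemma}\label{spread}
Let $F\subset\Q\setminus S$ be a finite set of parameters exceptional for $\Gamma$. There are an elliptic curve $E'$ over $\bar\Q(t)$ with exactly $n$ bad fibres, none above $F$, and a subgroup $\Gamma'\subset E'(\bar\Q(t))$ of rank at most that of $\Gamma$, for which every point of $F$ is exceptional.
\end{lemma}
\pf Take a minimal short Weierstrass equation over $\bar k[t]$, generators of $\Gamma$, and for each $t_0\in F$ a nonzero element of $\Gamma\cap\ker\sigma_{t_0}$. These data and $S$ are defined over a finitely generated $\bar\Q$-subalgebra of $\bar k$. By the Nullstellensatz, this algebra has a homomorphism to $\bar\Q$ that kills none of a prescribed finite set of nonzero elements. Choose it so that the points of $S\cup F$ stay distinct, the coefficients and the discriminant keep their degrees and their orders at these points, and the chosen sections stay defined and nonzero. The image of the data has the required properties. \qed

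From now on we work over a number field. We may assume that $\Gamma$ has rank exactly $r$, since rank zero is trivial and our bounds increase with $r$.

The {\it uniform} choice of $\gamma$ is the following. On each layer $q\leq n$ it equals $1/|\PP(\Z/q)|$ on the cells that contain a rational point, and it vanishes elsewhere. For $t\in\Q$, Mertens' estimate gives $\ip{\one_t}{\gamma}=\|\gamma\|^2=\log n+O(1)$, so
\begin{equation}\label{unif}
h_\gamma(t)=h(t)-\tfrac12\log n+O(1).
\end{equation}

\pff{count} Take $\xi=X/Y$ and the uniform $\gamma$, and put $L=\log(3+XY/n)$. Our fractions satisfy $h(t)\leq\frac12\log2XY$, so $h_\gamma(t)\ll L$.

Let $C_0$ be a large absolute constant and let $\theta=(C_0rL)^{-1/2}$. The unit sphere of $\Gamma\otimes\mathbb R$ is covered by $O((c/\theta)^{r-1})$ balls of radius $\theta$ centred on it, with $c$ absolute. Fix one, with centre $P$. Let $F$ consist of those of our fractions $t\notin S$ for which the form $P'\mapsto\hat h(P'_t)$ has a kernel vector in this ball. It suffices to prove that $N=|F|\ll nL$, so assume $N\geq C_0nL$.

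Let $J\geq0$ be the part of $I(F)$ that comes from cells missing $S$. By \eqref{IF} and \eqref{diag},
\begin{equation}\label{a}
\|g_F-\gamma\|^2+J\leq2h_\gamma(F)+O\big(1+\tfrac nN(H+L)\big).
\end{equation}
Averaging \eqref{main} gives, for every unit vector $P'$,
\begin{equation}\label{b}
2h_{P'}(F)=2h_\gamma(F)-\|g_F-\gamma\|^2+\|g_F-m_{P'}\|^2+O(1).
\end{equation}
With Proposition \ref{key}, these show that $h_{P'}(F)\ll H+L$. For $t\in F$, the number $h_P(t)$ is at most $\theta^2$ times the trace of the nonnegative form $\hat h(P'_t)$. Hence $h_P(F)\ll\theta^2r(H+L)$. Inserting this in \eqref{b} and using \eqref{a}, we obtain
\begin{equation}\label{c}
J+\|g_F-m_P\|^2\ll1+\frac{H+L}{C_0L}.
\end{equation}
The lower bound of Proposition \ref{key} now gives
$$H\ll1+\|g_F-\gamma\|^2+\|g_F-m_P\|^2\ll L+H/C_0.$$
For $C_0$ large this means $H\ll L$, and then $J\ll1$ by \eqref{c}.

We next bound $J$ from below, using the primes $nL<p\leq N/8$. Their layers are deep. Call $p$ {\it crowded} if some $n$ classes in $\PP(\Z/p)$ contain more than half of $F$. Then $F$ has at least $N^2/4n-N\geq N^2/8n$ ordered pairs of distinct elements congruent modulo $p$. So the sum of $\log p$ over the crowded primes is at most $8nI(F)\ll nL$, and the sum of $(\log p)/p$ over them is $O(1)$.

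Let $p$ be not crowded. On each level of its layer at most $n$ cells meet $S$. So $M\geq N/2$ points of $F$ lie in cells missing $S$, and they occupy at most $p+1$ cells. They form at least $M^2/(p+1)-M\geq N^2/16p$ ordered pairs of distinct points in a common cell. Therefore
$$J\geq\frac1{16}\sum_{nL<p\leq N/8}\frac{\log p}p-O(1)=\frac1{16}\log\frac N{nL}-O(1).$$
Hence $N\ll nL$. \qed

The case of Vojta's conjecture that we need is the following. For a smooth projective variety $\mathcal X/\Q$, a big divisor $\mathcal A$ and $\epsilon>0$, we have $h_{K_{\mathcal X}}\leq\epsilon h_{\mathcal A}+O(1)$ on the rational points outside a proper closed subset.

\medskip
\pff{vojta} Implied constants may now depend on $n$. Take $\xi=1$ and $\gamma=0$, and let $M$ be large in terms of $n$.

Let $D\subset(\PP)^M$ be the divisor where some coordinate is $0$, $1$ or $\infty$. Blow up the strata of $D$ in order of increasing dimension. Let $\mathcal X$ be the result, and let $D'$ be the reduced preimage of $D$. Then $K_{\mathcal X}+D'$ is the pull-back of $\mathcal O(1,\dots,1)$. In toric terms this blow-up is the barycentric subdivision, so a local height for $D'$ is the maximum of those for the components of $D$. The conjecture thus gives a proper closed set $Z\subset(\PP)^M$ outside which rational points satisfy
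\begin{equation}\label{V}
\frac12\sum_{i=1}^Mh(t_i)\leq\sum_v\ \max_{i}\max_{x\in\{0,1,\infty\}}\lambda_v(t_i,x)+O_M(1).
\end{equation}

Suppose that the theorem is false. By Lemma \ref{spread} and a covering of the unit sphere, we find curves over number fields with arbitrarily large sets $F$ of exceptional rational parameters outside $S$, whose kernel vectors lie within $M^{-1/2}$ of one unit vector $P$. After a transformation in $\mathrm{PGL}_2(\Q)$ we have $0,1,\infty\in F$.

Condition (G) fails on $F$. So by \eqref{core} we have $h(t)\ll H$ and $G(t)\geq H/c_1-O(1)$ on $F$. By Northcott's theorem, $H$ tends to infinity with $|F|$, so we may assume $H$ large in terms of $M$. For $F_0\subset F$, \eqref{core} also gives
$$\sum_{t\in F_0}G(t)\leq\mathrm{meas}(\mathcal C)+\sum_{t\neq t'\in F_0}\ip{\one_t}{\one_{t'}}+O(|F_0|).$$
Take for $|F_0|$ a large multiple of $n^2$. By \eqref{pair}, some point of $F_0$ has $h(t)\gg H$. So this holds for all but $O(1)$ points of $F$. Among those we can choose distinct $t_1,\dots,t_M\notin\{0,1,\infty\}$ with $(t_1,\dots,t_M)\notin Z$.

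For $t\in F$ put $e_t=g_t-m_P$. Then $\|g_t\|^2$ and $\|e_t\|^2$ are $\ll H$, by \eqref{pair} and Proposition \ref{key}. By \eqref{hp}, $h_{P'}(t)\ll H$ for all unit $P'$, and hence $h_P(t)\ll H/M$. For distinct $t,t'\in F$, put $\iota(t,t')=\ip{\one_t}{\one_{t'}}-\ip{g_t}{g_{t'}}\geq0$. Then \eqref{pair} and \eqref{main} give
$$\ip{e_t}{e_{t'}}+\iota(t,t')=h_P(t)+h_P(t')+O(1)\ll H/M.$$
So the average $e$ of the $e_{t_i}$ satisfies $\|e\|^2\ll H/M$. For $x\in\{0,1,\infty\}$ it follows that
$$\sum_i\iota(x,t_i)\ll H+M\|e_x\|\,\|e\|\ll\sqrt M\,H.$$
By \eqref{cake}, the sum over $v$ in \eqref{V} is at most $\sum_x\big(\|g_x\|^2+\sum_i\iota(x,t_i)\big)+O(1)\ll\sqrt MH$. The left side of \eqref{V} is $\gg MH$. This is a contradiction when $M$, and then $H$, is large. \qed

\section{The least injective specialization}\label{s6}
In this section we prove Theorem \ref{least}. We need a large sieve inequality that still saves something when the prime moduli are almost as large as the length of the sum.

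\begin{lemma}\label{sieve}
Let $R\geq2$. For each prime $R<p\leq N/R$, let $\varphi_p$ be a real function on $\Z/p$ with mean zero. Then
$$\sum_{t=1}^N\Big(\sum_p\varphi_p(t)\log p\Big)^2\ll NR^{-1/4}\sum_p\log p\sum_{a\bmod p}\varphi_p(a)^2.$$
\end{lemma}
\pf Write $\varphi_p(t)=\sum_{0<b<p}c_{b/p}e^{2\pi ibt/p}$, so that $\sum_a\varphi_p(a)^2=p\sum_b|c_{b/p}|^2$. Divide $[0,1)$ into $N$ intervals $I$ of equal length. Majorize the indicator of $[1,N]$ by a nonnegative function of integral $O(N)$ whose Fourier transform is supported in $[-1/N,1/N]$. By Poisson summation, the left side of the inequality is
$$\ll N\sum_I\Big(\sum_{b/p\in I}|c_{b/p}|\log p\Big)^2.$$
By the Cauchy--Schwarz inequality it suffices to show that $\sum_{b/p\in I}(\log p)/p\ll R^{-1/4}$ for each $I$.

Each $p$ occurs at most once in this sum. Let $\mathcal P$ be the set of those in $(Q,2Q]$, and fix $\alpha\in I$. The points $(p,b)$ lie in the parallelogram $\Pi$ given by $|x|\leq2Q$, $|y-\alpha x|\leq2Q/N$. If $|\mathcal P|\geq2$, then $\Pi$ contains two independent lattice points. The number of lattice points in $2\Pi$ is then bounded by a multiple of its area, so $|\mathcal P+\mathcal P|\ll Q^2/N$.

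By Schnirelmann's estimate \cite[Chapter 7]{Na}, the equation $p_1+p_2=p_3+p_4$ has $O(Q^3/\log^4Q)$ solutions in primes up to $2Q$. The Cauchy--Schwarz inequality gives $|\mathcal P|^4\ll|\mathcal P+\mathcal P|\,Q^3/\log^4Q$. In all cases, therefore,
$$|\mathcal P|\,\frac{\log Q}Q\ll\frac{\log Q}Q+\Big(\frac QN\Big)^{1/4}.$$
Sum this over $Q=2^iR\leq N/R$. \qed

\pff{least} Take $\xi=N$ and the uniform $\gamma$. Put
$$L=\log(N/n),\qquad R=(2r)^{C_1},\qquad\kappa=\lceil\log2r\rceil,\qquad F=\{1,\dots,N\}\setminus S.$$
By the choice of $c_3$ we may assume that $L\geq C_2\kappa\log R$. Here $C_1$ and $C_2$ are large absolute constants, on which the implied constants do not depend. In particular $N\geq nR^{2\kappa}\geq10n$.

By \eqref{unif}, $h_\gamma(t)=L/2+O(1)$ on $F$. So \eqref{main} and Proposition \ref{key} give an absolute $c>0$ with
\begin{equation}\label{goal}
h_P(t)\geq c(H+L)-\ip{g_t-\gamma}{m_P-\gamma}-O(1).
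\end{equation}
Divide the cells into three families. The first consists of the layers $q\leq R$ and the archimedean cells of depth at most $\log R$. The second consists of the layers of the primes $R<p\leq nR$. The third contains all the rest. A subscript $i$ restricts an integral to the $i$th family.

We claim that for each $i$, all but at most $N/10$ of the $t\in F$ satisfy
\begin{equation}\label{claim}
\ip{g_t-\gamma}{m_P-\gamma}_i\ll\kappa\log R+rR^{-1/8}(H+L)\quad\text{for all unit vectors }P.
\end{equation}
Given this, for large $C_1$ and $C_2$ the right side of \eqref{goal} is positive for all $P$, outside at most $3N/10$ values of $t\in F$. As $n\leq N/10$, the theorem follows.

{\it The first family.} For a prime $p\leq R$, integrate $\hat h(P)m_P\one_t$ over the layers $p^i\leq R$. This is a quadratic form in $P$; let $X_p(t)$ be its matrix in an orthonormal basis. We have $0\leq X_p(t)\leq\log R$. As a function of $t\in\Z$, the matrix $X_p$ has as a period a power of $p$ not exceeding $R$, and its mean is at most $(\log p)/(p-1)$. Put $W(t)=\sum_pX_p(t)$. Since $\|\gamma\|_1^2\ll\log R$, the left side of \eqref{claim} is at most $\|W(t)\|_{\mathrm{op}}+O(\log R)$.

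Over a full period of $W$ the $X_p$ are independent. The matrix Chernoff inequality \cite[Theorem 1.1]{Tr} says the following. If independent nonnegative $r\times r$ matrices have norms at most $b$, and the mean of their sum has norm at most $\mu$, then the sum has norm at least $y\geq\mu$ with probability at most $r(e\mu/y)^{y/b}$. Here $b=\log R$ and $\mu\ll\log R$. So $\|W\|_{\mathrm{op}}\geq y\log R$ has probability at most $re^{-y}$ once $y$ exceeds an absolute constant. As $r\leq e^\kappa$, the mean of $\mathrm{Tr}\,W^\kappa$ over a period is at most $O(\kappa\log R)^\kappa$.

Now $\mathrm{Tr}\,W^\kappa$ is a sum of at most $R^\kappa$ functions, each of period at most $R^\kappa$ and bounded by $r\log^\kappa R$. Since $N\geq R^{2\kappa}$, its mean over $1,\dots,N$ is also at most $O(\kappa\log R)^\kappa$. Markov's inequality gives \eqref{claim}.

{\it The second family.} On the layer of $p$, let $\eta$ equal $1/p$ on the cells containing an integer and vanish elsewhere. Since $g_t\leq\one_t$, with equality wherever $\gamma\neq0$, the left side of \eqref{claim} is at most
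$$\ip{\one_t-\eta}{m_P-\gamma}_2+\ip{\eta-\gamma}{m_P-\gamma}_2.$$
In the second term, the primes $p>n$ contribute at most $\sum_{n<p\leq nR}(\log p)/p\ll\log R$. On the remaining layers $\eta-\gamma$ has squared norm $\ll\sum_{p>R}(\log p)/p^2\ll1/R$, so they contribute $O(\sqrt{H/R})$.

Call the first term $Y_t(P)$. As $\ip{\one_t-\eta}{\gamma}_2=0$, it is the restriction of a quadratic form to the unit sphere. Fix $P$. For $a\in\Z/p$, average over the levels of the layer of $p$ the value of $m_P-\gamma$ on the cell containing $a$. Subtract the mean over $a$, and call the result $\varphi_p(a)$. Then
$$Y_t(P)=\sum_p\varphi_p(t)\log p,\qquad\sum_p\log p\sum_a\varphi_p(a)^2\leq\|m_P-\gamma\|^2\ll H.$$
Since $nR\leq N/R$, Lemma \ref{sieve} shows that $Y_t(P)$ has mean square $O(R^{-1/4}H)$. By polarization, the same holds for each entry of the matrix of $Y_t$ in an orthonormal basis. So the square of its operator norm has mean $O(r^2R^{-1/4}H)$, which gives \eqref{claim}.

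{\it The third family.} The sum of $\Lambda(q)/q$ over the proper prime powers $q>R$ is $O(R^{-1/2})$. Hence $\|\gamma\|_3\ll1$ and $\|m_P\|_3\ll\sqrt H$. The left side of \eqref{claim} is at most $\ip{g_t}{m_P}_3+O(1)$. This inner product is a nonnegative quadratic form in $P$, so it is at most its trace. The average of the trace over $F$ is $O(r\|g_F\|_3\sqrt H)$.

By \eqref{diag}, the terms $t=t'$ contribute $O((H+L)/R)$ to $\|g_F\|_3^2=|F|^{-2}\sum\ip{g_t}{g_{t'}}_3$. For $t\neq t'$ there are three contributions.
\begin{itemize}
\item A proportion $O(1/q)$ of the pairs are congruent modulo $q$. So the proper prime powers contribute $O(R^{-1/2})$.
\item For a prime $p>nR$, only the at most $n$ cells of each level that meet $S$ count. Each contains a proportion $O(p^{-2})$ of the pairs. So these primes contribute $O(1/R)$.
\item At infinite places $e^{-\lambda_v(t,t')}\geq|t-t'|/2N$. So a proportion $O(e^{-s})$ of the pairs share a cell of depth $s$, and these places contribute $O(1/R)$.
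\end{itemize}
Thus the average trace is $O(rR^{-1/4}(H+L))$, and Markov's inequality gives \eqref{claim} once more.

The last statement of the theorem follows from $r\leq2n-4$. \qed

\section{An example and an application}\label{s7}
We first show that the factor $n$ is needed even if the bad fibres themselves are not counted as exceptional.

\begin{example}\label{sharp}
{\rm Let $b(t)=(t-1)(t-2)\cdots(t-m)$ and $E:y^2=x^3-x+b(t)^2$. This is a base change of a curve used in \cite{GT} to show that the test given there does not extend directly to curves without $2$-torsion. The discriminant is $16(4-27b^4)$, so $n\leq4m+1$ and the fibres at $1,\dots,m$ are smooth. The point $P=(0,b)$ has $2P\neq O$, but it specializes to a point of order two at each of $1,\dots,m$. So the first $m\geq(n-1)/4$ positive integers are all exceptional for the rank one group $\Z P$.}
\end{example}

Because the field of constants in Theorem \ref{least} is arbitrary, the theorem can be iterated.

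\begin{corollary}
Let $E:y^2=x^3+Ax^2+Bx+C$ with $A,B,C\in k[t_1,\dots,t_m]$, and suppose that the discriminant is nonzero and has degree at most $d$ in each variable. Then there are positive integers $a_1,\dots,a_m\leq(d+2)^{c_6\log(d+2)}$ at which the discriminant does not vanish and specialization is injective on $E(k(t_1,\dots,t_m))$.
\end{corollary}
\pf Regard $k(t_1,\dots,t_{m-1})$ as the field of constants. Then $n\leq d+1$, and at most $d$ values of $t_m$ make the discriminant vanish identically. If $n\leq2$, every other value gives an injective specialization. If $n\geq3$, Theorem \ref{least} with $N>2d$ provides one in the stated range. Continue by induction on $m$. \qed

We do not know whether the factor $\exp(c_3\log^22r)$ in Theorem \ref{least} can be replaced by a power of $r$, or by a constant.

\end{document}
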